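\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Optimal Broadcast Cycles and the Square-Root Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A server transmits one item per time slot and wants to minimize the mean waiting time of random requests. The square-root rule gives the classical lower bound for this problem, and the golden ratio schedule comes within a factor $9/8$ of it. We determine the best possible factor. For any number of items and any request probabilities, the optimal waiting time is at most
\[
\frac{19}{(1+\sqrt{10})^2}=1.0967\ldots
\]
times the square-root bound. Equality holds for two items requested in the ratio $10:1$. For the related problem of scheduling machine maintenance, the best possible factor is $\sqrt2$.
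\end{abstract}

\section{Introduction}
We study the question, going back to Ammar and Wong \cite{AW85,AW87}, of how a single channel should cycle through a set of items that differ in popularity. If each item could be sent at exactly equal intervals of any length, its optimal frequency would be proportional to the square root of its request probability. The resulting cost is the \emph{square-root bound}. It is generally not attainable, because intervals must be integers and two items cannot share a slot. The same bound arises in the maintenance problem of Anily, Glass and Hassin \cite{AGH98}.

Bar-Noy, Bhatia, Naor and Schieber \cite{BBNS} use the golden ratio sequence of Itai and Rosberg \cite{IR84} to obtain a factor $9/8$ for the broadcast problem. They also obtain a factor $1.57$ for a general maintenance problem with service costs and several servers. The cases of two and three items are studied in \cite{AGH98,AGH99}. Kenyon, Schabanel and Young \cite{KSY} give a polynomial-time approximation scheme for the broadcast problem. It is measured against the optimum itself, and so does not determine how far the optimum can be from the square-root bound. To our knowledge, $9/8$ has remained the best general estimate of this ratio. In this paper, we find its exact worst-case value.

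We first show that two items can force the ratio $\kappa=19/(1+\sqrt{10})^2$. This is elementary. The difficulty is to prove that no instance with more items is worse.

To do so, we construct random schedules and bound their expected cost. Each item receives equally spaced ideal times with a random phase, and a monotone change of time moves these into distinct slots. The change of time is a sum of independent terms, so the variance of each gap can be bounded explicitly. When no item is dominant, this construction and an induction suffice. Otherwise we keep the other items in non-adjacent slots and give every remaining slot to the dominant one. The resulting loss is bounded by a finite case analysis, whose numerical steps are evaluations of explicit rational expressions.

Several building blocks are known. Evenly spread binary sequences were used for routing by Hajek \cite{Haj}. Merging arithmetic progressions gives the billiard sequences used by Hordijk and van der Laan \cite{HL}. Regular cycles for all items but one appear in a heuristic of \cite{AGH98}. We prove every property of these constructions that we use.

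Section~\ref{sec:model} states the model and the main theorem. Section~\ref{sec:streams} introduces the random constructions, and Section~\ref{sec:upper} derives the upper bound from them. Section~\ref{sec:maint} treats machine maintenance, and Section~\ref{sec:concl} concludes. The Appendix contains the proofs of the lemmas and the case analysis.

\section{The scheduling problem}\label{sec:model}
There are items $0,\dots,n$ with request probabilities $a_i>0$. A \emph{schedule} is a periodic assignment of one item to each slot $t\in\mathbb Z$ in which every item appears.\footnote{Periodic schedules are optimal among all schedules; see \cite{AW87,AGH98}.} If the period is $N$ and the gaps between consecutive appearances of item $i$ in one period are $G_1,\dots,G_k$, let
\[
T_i=\frac1N\sum_{l=1}^kG_l^2 .
\]
A request that arrives at a uniformly random real time waits $\frac12\sum_ia_iT_i$ on average until the transmission of its item begins.

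If item $i$ has frequency $f_i=k/N$, then $T_i\ge1/f_i$. Since $\sum_if_i=1$, the Cauchy--Schwarz inequality shows that the mean wait is at least the square-root bound $\frac12(\sum_i\sqrt{a_i})^2$. We put $p_i=\sqrt{a_i}/\sum_j\sqrt{a_j}$. The ratio of the mean wait to the bound is then
\[
C=\sum_ip_i^2T_i ,
\]
and we write $C^*$ for its infimum over all schedules.\footnote{Some authors add the transmission time to both the wait and the bound. This can only lower the ratio, so our upper bound also holds under that convention.}

\begin{theorem}\label{thm:main}
For every $n$ and all request probabilities,
\[
C^*\le\kappa:=\frac{19}{(1+\sqrt{10})^2}=1.0967092\ldots
\]
Equality holds for two items with $a_0=10a_1$.
\end{theorem}

\subsection{Two-item intuition}\label{sec:two}
Suppose that there are two items and that item $1$ has frequency $f$. Every integer $G$ satisfies $G^2\ge3G-2$ and $G^2\ge9G-20$. Applying the first inequality to item $0$ and the second to item $1$ gives
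\begin{equation}\label{eq:two}
T_0\ge1+2f,\qquad T_1\ge9-20f .
\end{equation}
If $p_0^2=10p_1^2$, then $C\ge19p_1^2=\kappa$. Sending item $1$ in every fourth slot, or in every fifth slot, attains this value.

Most of the loss falls on item $0$, whose ideal gap is about $1.3$. The ratio stays close to $\kappa$ if item $1$ is replaced by many items with the same total $p_i$. The upper bound therefore requires scheduling those items with very little additional loss.

\section{Random streams}\label{sec:streams}
\begin{definition}
A random strictly increasing sequence of integers $(x_k)_{k\in\mathbb Z}$ has \emph{rate} $f$ and \emph{gap variance} $v$ if $|x_k-k/f|$ is bounded by a constant and each $x_{k+1}-x_k$ has mean $1/f$ and variance at most $v$. It is an \emph{$(f,v)$-stream} if, in addition, $\operatorname{Var}(x_l-x_k)\le v$ for all $k,l$.
\end{definition}

For example, take a set of period $m$ with $k$ points per period, and enumerate it from a uniformly chosen point of one period. This gives a $(k/m,v)$-stream, where $v$ is the largest variance of a sum of a fixed number of consecutive gaps.

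The first lemma turns random sequences into deterministic schedules. We call a family of sequences \emph{separated} if any two of their terms, from the same sequence or from different ones, are at distance at least $2$.

\begin{lemma}\label{lem:derand}
Suppose that items are given sequences with rates $f_i$ and gap variances $v_i$.
\begin{enumerate}
\item[(a)] If the sequences of items $0,\dots,n$ partition $\mathbb Z$, then $C^*\le\sum_ip_i^2(1/f_i+f_iv_i)$.
\item[(b)] If the sequences of items $1,\dots,n$ are separated, then
\[
C^*\le p_0^2\Big(1+2\sum_{i\ge1}f_i\Big)+\sum_{i\ge1}p_i^2(1/f_i+f_iv_i).
\]
\end{enumerate}
\end{lemma}

The next lemma is the basic construction. Each source makes room for itself by pushing nearby times apart, and $c_l$ is the speed at which the push of source $l$ fades. We write $\chi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$.

\begin{lemma}\label{lem:merge}
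Let $\delta\in\{1,2\}$. Let finitely many sources $l$ have rates $\lambda_l>0$ and parameters $c_l\ge\delta\lambda_l$ with $\sum_lc_l\le1$. There are random integer sequences $(x_{j,k})_k$ of rates $\lambda_j$, with all terms at mutual distance at least $\delta$, such that
\[
\operatorname{Var}(x_{j,k+g}-x_{j,k})\le\frac14+\sum_{l\ne j}w_l(g/\lambda_j)\qquad(g\ge1).
\]
The functions $w_l$ have the following properties.
\begin{enumerate}
\item[(a)] If $c_l=\delta\lambda_l$, then $w_l(t)=\delta^2\chi(\lambda_lt)$.
\item[(b)] If $\delta=2$, then $w_l\le2\lambda_l/c_l$. If moreover $c_l\ge2.5\lambda_l$, then $w_l\le1.8\lambda_l/c_l$.
\end{enumerate}
If $\delta=1$ and $\sum_l\lambda_l=1$, the sequences partition $\mathbb Z$ and the term $\frac14$ can be omitted.
\end{lemma}

For a finite list $x_1\ge x_2\ge\dots>0$, we define
\[
S=\sum_jx_j^3,\qquad L=\sum_{j\ne l}x_j^3\,\chi(x_l/x_j),\qquad \Lambda=L+S/4 .
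\]

\begin{lemma}\label{lem:est}
Let $z=\sum_jx_j$ and $\mu\ge x_1$.
\begin{enumerate}
\item[(a)] $L\le\sum_{i<j}(x_i^2x_j-x_j^3)$.
\item[(b)] $\Lambda\le\frac27\mu(z+\mu/8)^2$ and $\Lambda\le0.264z^3$.
\item[(c)] $4L+S/4\le\frac87\mu z^2$ and $4L+S/4\le0.675z^3$.
\item[(d)] If $x_1\ge\frac47z$, then $4L+S/4\le4x_1^2(z-\frac{15}{16}x_1)$.
\item[(e)] If $x_1\le\frac47z$, then $L\le x_1^2(z-x_1)+\frac8{49}(z-\frac74x_1)^3$.
\end{enumerate}
\end{lemma}

Finally, a stream can itself be used as a set of slots.

\begin{lemma}\label{lem:fill}
Let $(y_i)$ be a $(d,v)$-stream.
\begin{enumerate}
\item[(a)] If $(i_k)$ is independent of $(y_i)$ and has rate $\lambda$ and gap variance $v'$, then $(y_{i_k})$ has rate $\lambda d$ and gap variance $v+v'/d^2$. If $(i_k)$ is a $(\lambda,v')$-stream, then $(y_{i_k})$ is a $(\lambda d,v+v'/d^2)$-stream.
\item[(b)] (Splitting.) For $0<f<d$, it can be partitioned into an $(f,v+\frac1{4d^2})$-stream and a $(d-f,v+\frac1{4d^2})$-stream.
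\item[(c)] (Filling.) If $\sum_jx_j\le d$, it has disjoint subsequences of rates $x_j$ and gap variances $v_j$ with $\sum_jx_j^3v_j\le vS+\Lambda/d^2$.
\end{enumerate}
\end{lemma}

\section{The upper bound}\label{sec:upper}
We order the items so that $p=p_0\ge p_1\ge\dots\ge p_n$ and prove Theorem~\ref{thm:main} by induction on $n$. For $n=0$ we have $C^*=1$.

\subsection{No dominant item}
\paragraph{The case $p\le0.384$.}
Apply Lemma~\ref{lem:merge} with $\delta=1$ and $\lambda_i=c_i=p_i$. Lemma~\ref{lem:derand}(a) gives $C^*\le1+L$, where $L$ refers to the list $(p_i)$. If $p\le\frac13$, Lemma~\ref{lem:est}(c) gives $L\le\frac2{21}<\kappa-1$. Otherwise Lemma~\ref{lem:est}(e) gives
\[
L\le p^2(1-p)+\tfrac8{49}\big(1-\tfrac74p\big)^3 .
\]
The right side increases on $[\frac13,0.384]$, and its value at $0.384$ is below $0.0966$.

\paragraph{The case $0.384\le p\le0.415$.}
Give item $0$ the slots congruent to $0$ or $2$ modulo $5$, so that $T_0=\frac{13}5$. The other slots have gaps $2,1,2$ and form a $(\frac35,\frac29)$-stream. Along this stream, run any schedule for items $1,\dots,n$, with values $T_i'$ and frequencies $f_i'$. The expected value of $T_i$ is then at most $\frac53T_i'+\frac2{15}f_i'$. The induction hypothesis and the inequality $\sum_ip_i^2f_i'\le p^2$ give
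\[
C^*\le\tfrac{41}{15}p^2+\tfrac53\kappa(1-p)^2 .
\]
This convex function of $p$ is below $1.09664$ at both endpoints.

\paragraph{The case $0.415\le p\le0.632$.}
Give item $0$ the even slots and apply the induction hypothesis on the odd slots. This gives $C^*\le2p^2+2\kappa(1-p)^2$, which is convex and below $1.096$ at both endpoints.

\subsection{A dominant item}
Suppose that $p\ge0.632$. The frequencies that minimize the bound of Lemma~\ref{lem:derand}(b) when all $v_j=0$ are
\[
\varphi_j=\frac{p_j}{\sqrt2\,p},\qquad\text{with}\qquad\rho=\sum_{j\ge1}\varphi_j=\frac{1-p}{\sqrt2\,p}<0.412 .
\]
In this notation the bound reads
\begin{equation}\label{eq:loss}
C^*\le p^2(1+4\rho+2Y),\qquad
Y=\sum_{j\ge1}\Big[\frac{(f_j-\varphi_j)^2}{f_j}+\varphi_j^2f_jv_j\Big].
\end{equation}
We call $Y$ the \emph{loss} of the separated family. An item with $f_j=\varphi_j$ contributes $\varphi_j^3v_j$ to it.

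\begin{proposition}\label{prop:loss}
Let $\varphi_1\ge\dots\ge\varphi_n>0$ have sum $\rho\le0.412$. There is a separated family with
\[
Y\le\tfrac12\big[\kappa(1+\sqrt2\rho)^2-1-4\rho\big].
\]
\end{proposition}

The proof is in Appendix~\ref{app:cases}. Since $1+\sqrt2\rho=1/p$, the proposition and \eqref{eq:loss} give $C^*\le\kappa$. Together with Section~\ref{sec:two}, this proves Theorem~\ref{thm:main}.

\section{Machine maintenance}\label{sec:maint}
In the model of \cite{AGH98}, one machine is serviced per period, and machine $i$ costs $a_ij$ in the $j$th period after its last service. A gap $G$ then costs $a_iG(G-1)/2$, and the cost per period is $\frac12\sum_ia_i(T_i-1)$. The square-root bound becomes $\frac12[(\sum_i\sqrt{a_i})^2-\sum_ia_i]$.

\begin{theorem}
Over all instances with at least two machines, the supremum of the ratio of the optimal maintenance cost to the square-root bound is $\sqrt2$.
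\end{theorem}

\begin{proof}
With $P=\sum_ip_i^2$, the ratio is $(C^*-P)/(1-P)$. For the upper bound we must show that
\[
C^*\le1+(\sqrt2-1)(1-P).
\]
If $P\le\frac34$, this follows from Theorem~\ref{thm:main}. Otherwise $p\ge P>\frac34$. Lemma~\ref{lem:merge} with $\delta=2$, $\lambda_j=\varphi_j$ and $c_j=2\varphi_j$, together with Lemma~\ref{lem:est}(c), gives $Y\le0.675\rho^3\le\rho^2$. By \eqref{eq:loss},
\[
C^*\le p^2+2\sqrt2\,p(1-p)+(1-p)^2=1+(\sqrt2-1)\,2p(1-p).
\]
This suffices, because $2p(1-p)\le1-P$.

For the lower bound, take two machines. By \eqref{eq:two} and $T_1\ge1/f$, every schedule has $C\ge p^2+2\sqrt2\,p(1-p)$. The ratio is thus at least $\sqrt2-(1-p)/(2p)$, which tends to $\sqrt2$ as $p\to1$.
\end{proof}

\section{Conclusion}\label{sec:concl}
On a single channel, indivisible slots raise the optimal waiting time above the square-root bound by at most $9.67\ldots$ percent. The worst case already occurs with two items, so conflicts among many items never produce a larger ratio. We have not treated several channels, items of different lengths, or transmission costs.

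\appendix
\section{Proofs of the lemmas}

\subsubsection*{Proof of Lemma \ref{lem:derand}}
In part (b), give every unused slot to item $0$. In both parts, keep the slots $1,\dots,N$ and repeat them periodically. Since $x_k=k/f_i+O(1)$, all gaps are bounded, and an item with sequence $(x_k)$ has
\[
NT_i=\sum_{0\le k<f_iN}(x_{k+1}-x_k)^2+O(1).
\]
Hence $\mathbb ET_i\le f_i(f_i^{-2}+v_i)+O(1/N)$. In part (b), apart from the ends of the window, item $0$ has one gap of length $2$ for each slot of another item, and its other gaps have length $1$. Thus $T_0=1+2\sum_{i\ge1}f_i+O(1/N)$. Some realization costs no more than the expectation, and we let $N\to\infty$. \hfill$\Box$

\subsubsection*{Proof of Lemma \ref{lem:merge}}
Let the phases $\theta_l$ and a further variable $\omega$ be independent and uniform on $[0,1)$. The ideal times $t_{l,k}=(k+\theta_l)/\lambda_l$ are almost surely distinct. Define a function $h_l$ of period $1/\lambda_l$ by
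\[
h_l(t_{l,k}+s)=\operatorname{sign}(s)\,(\delta/2-c_l|s|)_+\qquad\text{for }|s|\le\frac1{2\lambda_l}.
\]
Since $c_l\ge\delta\lambda_l$, it is continuous except at the times $t_{l,k}$, where its value is $0$. Put
\[
X(t)=t+\sum_lh_l(t),\qquad x_{j,k}=\lfloor X(t_{j,k})+\omega\rfloor .
\]
Between consecutive ideal times, $X$ has slope at least $1-\sum_lc_l\ge0$. At an ideal time $t$, its one-sided limits are $X(t)\pm\delta/2$. So $X$ increases by at least $\delta$ from one ideal time to the next, and so does $\lfloor X+\omega\rfloor$.

Given $\theta_j$, the increments $h_l(t_{j,k+g})-h_l(t_{j,k})$ for $l\ne j$ are independent and have mean zero. Their variances depend only on $g/\lambda_j$, and they define $w_l(g/\lambda_j)$. Given all phases, rounding with $\omega$ preserves the mean of a difference and adds variance at most $\frac14$. This proves the variance bound. If $\delta=1$ and $\sum_l\lambda_l=1$, then $X$ increases by exactly $1$ at each step. The sequences then partition $\mathbb Z$, and rounding does not change differences.

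For (a), an increment of $h_l$ over an interval of length $t$ is almost surely $\delta(Z-\lambda_lt)$, where $Z$ counts the ideal times of source $l$ in the interval. The variance of $Z$ is $\chi(\lambda_lt)$.

For (b), let $\psi(x)=\operatorname{sign}(x)(1-|x|)_+$ and $r(y)=\int\psi(x)\psi(x+y)\,dx$. Integration gives
\[
r(y)=\tfrac23-2y+y^2+\tfrac16y^3\quad(0\le y\le1),\qquad r(y)=-\tfrac16(2-y)_+^3\quad(y\ge1).
\]
With $b=c_l/\lambda_l\ge2$, every value of $w_l$ has the form
\[
\frac2b\Big(\frac23-r(y)-r(b-y)\Big),\qquad0\le y\le b/2 .
\]
If $y\le1$, then $-r(b-y)\le y^3/6$, so $-r(y)-r(b-y)\le\frac13-(1-y)^2\le\frac13$. If $y\ge1$, each of the two terms is at most $\frac16$. Hence $w_l\le2/b$.

Now let $b\ge2.5$. On $[0,1]$ the minimum of $r$ is at $\sqrt8-2$ and exceeds $-0.21$. For $y\le1$ we therefore have $-r(y)-r(b-y)\le0.21+\frac1{48}<0.231$. For $y\ge1$, convexity of $-r$ on $[1,\infty)$ gives the bound $\frac16+\frac1{48}$. Hence $w_l\le1.8/b$. \hfill$\Box$

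\subsubsection*{Proof of Lemma \ref{lem:est}}
A pair $x\ge y$ contributes $xy(x-y)+y^3\chi(x/y)$ to $L$. The bound $\chi(x/y)\le x/y-1$ gives (a). The bound $\chi\le\frac14$ shows that the pair contributes at most $x^2y-\frac34xy^2$. Put $s_i=x_1+\dots+x_i$ and, for $e\ge0$,
\[
M_\gamma(e)=\sum_ix_i^2\big(e-\tfrac74s_{i-1}-\gamma x_i\big).
\]
Summing over pairs gives
\[
L\le M_1(z),\qquad\Lambda\le M_{3/4}(z),\qquad4L+S/4\le4M_{15/16}(z).
\]
The $i$th term of $M_\gamma(e)$ equals $x_i\int_{s_{i-1}}^{s_i}(e-\frac74t+(\frac78-\gamma)x_i)\,dt$. Taking positive parts and using $x_i\le x_1$, we obtain
\begin{equation}\label{eq:M1}
M_\gamma(e)\le\tfrac27x_1\big(e+(\tfrac78-\gamma)_+x_1\big)^2 .
\end{equation}
If $x_1\ge\frac47e$, all terms after the first are nonpositive, so that
\begin{equation}\label{eq:M2}
M_\gamma(e)\le x_1^2(e-\gamma x_1)\le\frac{4e^3}{27\gamma^2}.
\end{equation}
Using \eqref{eq:M1} when $x_1\le\frac47e$ and \eqref{eq:M2} otherwise gives
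\[
M_1(e)\le\tfrac8{49}e^3,\qquad M_{3/4}(e)\le0.264e^3,\qquad4M_{15/16}(e)\le0.675e^3 .
\]
Parts (b), (c) and (d) follow. For (e), separate the first term of $M_1(z)$. The remaining sum is $M_1(z-\frac74x_1)$ for the list $x_2,x_3,\dots$. \hfill$\Box$

\subsubsection*{Proof of Lemma \ref{lem:fill}}
Given the indices, $y_{i_l}-y_{i_k}$ has mean $(i_l-i_k)/d$ and variance at most $v$. The law of total variance gives (a). For (b) and (c), we choose the indices by Lemma~\ref{lem:merge} with $\delta=1$ and $c_l=\lambda_l$, and apply (a). For (b) we use the two rates $f/d$ and $1-f/d$, for which all variances are at most $\frac14$. For (c) we use the rates $x_j/d$. \hfill$\Box$

\section{Proof of Proposition \ref{prop:loss}}\label{app:cases}
We rescale by putting $u_j=10\varphi_j$, $U=10\rho\le4.12$ and $y=1000Y$, with $u_j=0$ for $j>n$. The quantities $S$, $L$ and $\Lambda$ are now computed from the $u_j$. An item of rate $\varphi_j$ contributes $u_j^3v_j$ to $y$. We must achieve $y\le Q(U)$, where
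\begin{align*}
Q(U)&=10\kappa U^2-100(2-\sqrt2\kappa)U+500(\kappa-1)\\
&=10.96709\ldots\,(U-2.047119\ldots)^2+2.39486\ldots
\end{align*}
Except at the extremal instance, we use the lower bound
\[
Q(U)\ge q(U):=10.96(U-2.047)^2+2.394 ,
\]
which holds because the quadratic $Q-q$ has positive leading coefficient and negative discriminant.

For a polynomial $B(U)$ of degree at most two, with coefficient $\alpha<10.96$ of $U^2$, we define
\[
\Gamma(B)=B(2.047)+\frac{B'(2.047)^2}{4(10.96-\alpha)} .
\]
Completing the square shows that
\begin{equation}\label{eq:test}
\Gamma(B)\le2.394\quad\Longrightarrow\quad B(U)\le q(U)\ \text{ for every real }U .
\end{equation}
In each of the following cases we assume that no earlier case applies.

\subsection*{Case 1: large total rate}
This case covers the three situations listed below. Lemma~\ref{lem:merge} with $\delta=2$, $\lambda_j=\varphi_j$ and $c_j=2\varphi_j$ gives a separated family with
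\begin{equation}\label{eq:plain}
y\le4L+S/4 .
\end{equation}
We bound the right side by Lemma~\ref{lem:est}(c) and (d).
\begin{itemize}
\item If $U\ge3.92$, we use $y\le0.675U^3$. The difference $q(U)-0.675U^3$ is positive at $3.92$ and increasing on $[3.92,4.12]$.
\item If $3\le U\le3.92$ and $U-u_1\ge2$, we use $y\le\frac87(U-2)U^2$. The difference between $q$ and this bound is positive at $3$ and increasing on $[3,3.92]$.
\item If $3.1\le u_1\le U\le3.92$, we use $y\le4u_1^2(U-\frac{15}{16}u_1)$. Here $\Gamma\le u_1^2(8.188-3.75u_1+0.365u_1^2)$. The bracket is convex and below $0.071$ at both endpoints, so $\Gamma<1.1$.
\end{itemize}
In the first two situations, monotonicity holds because the derivative is concave and positive at both endpoints. From now on
\begin{equation}\label{eq:standing}
U<3.92,\qquad u_1<3.1,\qquad\text{and either }U<3\text{ or }U-u_1<2 .
\end{equation}

\subsection*{Case 2: $u_1\le0.69$}
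If $U\ge2.7$, then \eqref{eq:plain} and Lemma~\ref{lem:est}(c) give $y\le0.79U^2\le q(U)$.

Let $U\le2.7$. The even integers form a $(\frac12,0)$-stream. Split off items $1,2,\dots$ from it in turn, using Lemma~\ref{lem:fill}(b). With $s_i=u_1+\dots+u_i$, this family has loss at most
\[
S+\sum_{i<j}(1-s_i/5)^{-2}u_j^3 .
\]
The better of this family and the family in \eqref{eq:plain} has loss at most $\frac23$ of this bound plus $\frac13$ of \eqref{eq:plain}. By Lemma~\ref{lem:est}(a), it satisfies
\[
y\le\tfrac34S+\sum_ib_iu_i^2(U-s_i),\qquad b_i=\max\Big\{\tfrac43,\ \tfrac23(1-s_i/5)^{-2}\Big\}.
\]
Since $s_i\le2.7$, convexity gives $b_i\le\frac43+1.48(s_i-1.46)_+$. We use three further facts:
\begin{itemize}
\item $\sum_iu_i(U-s_i)=\frac12(U^2-\sum_iu_i^2)$;
\item $(U-s_i)(s_i-1.46)_+\le\frac14(U-1.46)^2$;
\item the $u_i$ with $s_i>1.46$ have sum at most $2.7-1.46+0.69=1.93$.
\end{itemize}
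Bounding one factor $u_i$ in each term by $0.69$, we get
\begin{align*}
y&\le0.69\Big[\tfrac23U^2+\tfrac1{12}\sum_iu_i^2+0.37\cdot1.93\,(U-1.46)^2\Big]\\
&\le0.46U^2+0.04U+0.5(U-1.46)^2 .
\end{align*}
This polynomial has $\Gamma<2.35$.

\subsection*{Case 3: two or three large items}
This case covers the three situations in the first column of Table~\ref{tab:large}. With $K$ as in the table, put $R=u_1+\dots+u_K$ and $z=U-R$. In each situation $R\ge1.73$, and $z>R$ would contradict \eqref{eq:standing}. Hence $z\le R$.

Apply Lemma~\ref{lem:merge} with $\delta=2$ and $\lambda_j=\varphi_j$. Take $c_j=\varphi_j/\rho\ge2.5\varphi_j$ for $j\le K$, and $c_j=2\varphi_j$ for $j>K$. Each of the first $K$ sources has $w_l\le0.18U$. The first $K$ items therefore contribute at most
\[
\Big(\tfrac14+0.18(K-1)U\Big)\sum_{j\le K}u_j^3+4z\sum_{j\le K}u_j^2-4R\sum_{l>K}u_l^2 .
\]
Since $\chi(x)\le x$ and $\frac14+0.54U<4$, an item $l>K$ contributes at most
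\[
u_l^2\big[(\tfrac14+0.54U)u_l+4(z-u_l)\big]\le4Ru_l^2 .
\]
Adding the contributions gives
\begin{equation}\label{eq:large}
y\le\Big(\tfrac14+0.18(K-1)U\Big)\sum_{j\le K}u_j^3+4(U-R)\sum_{j\le K}u_j^2 .
\end{equation}
For fixed $R$, both sums are largest when $u_2,\dots,u_K$ are at their lower bounds and the first coordinate takes the remainder $u$. Let $H(u)$ be the value of $\Gamma$ for the right side of \eqref{eq:large} at this vector.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccccc}
\toprule
Situation & $K$ & Vector & $[u_-,u_+]$ & $u_*$ & $H(u_*)$ & $H'(u_*)$ & $H(u_+)$\\
\midrule
$u_2\ge0.8$, $u_1+u_2\ge2.5$ & 2 & $(u,0.8)$ & $[1.7,3.12]$ & 1.7 & 2.157 & $-4.48$ & $-8.1$\\
$u_2\ge0.8$, $u_3\ge0.4$ & 3 & $(u,0.8,0.4)$ & $[0.8,2.72]$ & 0.8 & 2.208 & $-1.57$ & $-4.0$\\
$u_3\ge0.52$ & 3 & $(u,0.52,0.52)$ & $[0.69,2.88]$ & 0.87 & 2.336 & $-0.03$ & $1.9$\\
\bottomrule
\end{tabular}
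\caption{Case 3. The range of $u$ is $[u_-,u_+]$, and values are rounded.}\label{tab:large}
\end{table}

The function $H$ is a polynomial of degree six whose coefficients of $u^4$, $u^5$ and $u^6$ are positive, so $H''$ is convex for $u>0$. In each row $H''<-0.8$ at $u_-$ and at $u_*$. Hence $H$ is concave on an initial part of $[u_-,u_+]$ that contains $u_*$, and convex on the remainder. On the concave part, $H$ lies below its tangent at $u_*$. On the convex part, its maximum is at an endpoint. The table thus gives $H<2.35$ throughout, and \eqref{eq:test} applies.

\subsection*{Case 4: $u_2\ge0.8$}
Now $R=u_1+u_2<2.5$ and $u_3<0.4$. Put $z=U-R$. For an integer $k\in\{2,3,4\}$ chosen below, apply Lemma~\ref{lem:merge} with $\delta=2$ to two sources $A$ and $B$:
\[
\lambda_A=k\varphi_1,\quad c_A=2k\varphi_1,\qquad\lambda_B=\varphi_2,\quad c_B=1-2k\varphi_1 .
\]
Put $\eta=u_2/(5-ku_1)$. The lemma applies if $0<\eta\le1$. The sequence of $B$ has gap variance $\frac54$, and we give it to item $2$. The sequence of $A$ is a $(k\varphi_1,v)$-stream with $v=\frac14+\eta$, or with $v=\frac14+0.9\eta$ if $\eta\le0.8$.

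Give every $k$th point of $A$ to item $1$. By Lemma~\ref{lem:fill}(a), the other points form a $((k-1)\varphi_1,v')$-stream. Here $v'=v$ for $k=2$, and $v'=v+25/(ku_1)^2$ for $k>2$, because the integers not divisible by $k$ form a $(\frac{k-1}k,\frac14)$-stream. We fill this stream with items $3,4,\dots$. This requires $z\le(k-1)u_1$. For each choice of $k$ below, failure of that inequality would give $U>3$ and $U-u_1>2$, contrary to \eqref{eq:standing}. Lemmas~\ref{lem:fill}(c) and \ref{lem:est}(b), with $\mu=0.4$, give
\begin{equation}\label{eq:lock}
y\le vu_1^3+1.25u_2^3+\alpha(z+0.05)^2+\sigma z,\qquad
\alpha=\frac{80}{7(k-1)^2u_1^2},\quad\sigma=0.16v' .
\end{equation}

\paragraph{The range $R\le2.1$.}
We divide the possible pairs $(u_1,u_2)$ into the three polygons of Table~\ref{tab:lock}. On these, $\eta$ is at most $19/24$, $9/14$ and $0.42$, respectively, which gives the stated upper bounds for $v$, $\alpha$ and $\sigma$. With these constants and for fixed $U$, the right side of \eqref{eq:lock} is convex in $(u_1,u_2)$. It therefore suffices to apply \eqref{eq:test} at the vertices.

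\begin{table}[ht]
\centering\small
\begin{tabular}{lccccl}
\toprule
Range & $k$ & $v$ & $\alpha$ & $\sigma$ & Vertices and upper bounds for $\Gamma$\\
\midrule
$u_1\le0.95$ & 4 & 1.05 & 1.99 & 0.56 & $(0.8,0.8)$: 2.10; $(0.95,0.8)$: 2.06; $(0.95,0.95)$: 2.19\\
$0.95\le u_1\le1.2$ & 3 & 0.83 & 3.17 & 0.63 & $(0.95,0.8)$: 2.18; $(0.95,0.95)$: 2.12; $(1.05,1.05)$: 2.39;\\
&&&&& $(1.2,0.9)$: 2.33; $(1.2,0.8)$: 2.19\\
$u_1\ge1.2$ & 2 & 0.63 & 7.94 & 0.11 & $(1.2,0.8)$: 2.04; $(1.2,0.9)$: 2.00; $(1.3,0.8)$: 2.02\\
\bottomrule
\end{tabular}
\caption{Case 4 for $R\le2.1$.}\label{tab:lock}
\end{table}

\paragraph{The range $2.1\le R\le2.5$.}
Take $k=2$. Then $\eta\le R/5$, so $v\le0.25+0.18R\le0.7$. Since $u_1\ge1.05$, the last two terms of \eqref{eq:lock} are at most $10.37z^2+1.15z+0.03$. Since $q'(R)\ge1.16$, it suffices to show that $vu_1^3+1.25u_2^3\le q(R)-0.03$. By convexity in $u_1\in[R/2,R-0.8]$, the left side is at most the larger of
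\[
g_1(R)=(0.1875+0.0225R)R^3,\qquad g_2(R)=(0.25+0.18R)(R-0.8)^3+0.64 .
\]
For $i=1,2$, the function $q-g_i$ exceeds $0.13$ at $R=2.25$, and its derivative there has modulus below $0.6$. Its second derivative exceeds $11$ on $[2.1,2.5]$. Hence $q-g_i>0.13-0.6^2/22>0.1$ on this interval.

\subsection*{Case 5: $u_2<0.8$}
In the remaining case, $0.69<u_1<3.1$, $u_2<0.8$ and $u_3<0.52$. Put $W=U-u_1$. We give item $1$ the multiples of an integer $m\in\{4,\dots,14\}$, chosen below according to $u_1$. Its contribution to $y$ is
\[
E_m(u_1)=\frac{10}m(mu_1-10)^2 .
\]
The other items use a set of period $m$. For $m=4,5$ it is the residue class of $2$. For $m\ge6$ its cyclic gaps are listed below, with a multiple of $m$ at the midpoint of the gap of length $4$. The whole family is then separated. This set is a $(d,v)$-stream. The condition $W\le10d$ needed for filling follows from \eqref{eq:standing} for $m=5$, and from $U<3.92$ for the other values of $m$.

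\paragraph{The range $u_1\ge1.532$.}
We fill the stream with items $2,3,\dots$. For this list $S\le0.8W^2$. Also $\Lambda\le0.28W^2$, by the second bound of Lemma~\ref{lem:est}(b) for $W\le1.06$ and by the first for $W\ge1.06$. Thus $y\le E_m(u_1)+\alpha W^2$, with the following values.
\begin{center}
\begin{tabular}{cccccc}
\toprule
$m$ & Range of $u_1$ & Gaps & $d$ & $v$ & $\alpha$\\
\midrule
4 & $[\sqrt5,3.1]$ & 4 & $1/4$ & 0 & 4.48\\
5 & $[1.83,\sqrt5]$ & 5 & $1/5$ & 0 & 7\\
6 & $[1.532,1.83]$ & 4,2 & $1/3$ & 1 & 3.32\\
\bottomrule
\end{tabular}
\end{center}
For fixed $W$, the function $Q(u_1+W)-E_m(u_1)$ is concave in $u_1$, so only the endpoints need to be checked. At $u_1=\sqrt5$, which corresponds to the instance of Section~\ref{sec:two}, we have exactly
\[
E_4(\sqrt5)=E_5(\sqrt5)=Q(\sqrt5)=450-200\sqrt5 .
\]
At $u_1=3.1$ we have $E_4=14.4<Q(3.1)$. At both points $Q'>0$, so $Q(u_1+W)\ge Q(u_1)+10.96W^2$, which suffices. For $(m,u_1)=(5,1.83)$, $(6,1.83)$ and $(6,1.532)$, the values of $\Gamma$ are below $2.36$, $1.83$ and $2.36$.

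\paragraph{The range $0.69<u_1\le1.532$.}
We choose $m$ from Table~\ref{tab:period}, split item $2$ off the stream, and fill what remains with items $3,4,\dots$. Put
\[
V=v+\frac1{4d^2},\qquad D=(d-0.08)^{-2},\qquad\mu=\min\{u_2,0.52\}.
\]
Lemmas~\ref{lem:fill} and \ref{lem:est}(b) give
\begin{equation}\label{eq:period}
y\le E_m(u_1)+Vu_2^3+\tfrac27D\mu\,(W-u_2+\mu/8)^2+V\mu^2(W-u_2).
\end{equation}

For $u_2=u\le0.52$, the last three terms equal $Vu^2W+\frac27Du(W-\frac78u)^2$. The derivative of this expression in $u$ is
\[
2VuW+\tfrac27D\big(W-\tfrac78u\big)\big(W-\tfrac{21}8u\big).
\]
The second term is negative only if $W>\frac78u$, and it is always at least $-\frac7{32}Du^2$. Since $D\le8V$ in every row of the table, the derivative is nonnegative for all $W\ge0$. We may therefore assume in \eqref{eq:period} that $0.52\le u_2\le0.8$ and $\mu=0.52$, allowing $W-u_2$ to be negative.

For fixed $U$, the right side of \eqref{eq:period} is then convex in $(u_1,u_2)$ on the rectangle $[a,b]\times[0.52,0.8]$. Table~\ref{tab:period} bounds $\Gamma$ at its four corners.

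\begin{table}[ht]
\centering\small
\begin{tabular}{cclcccccc}
\toprule
$m$ & $[a,b]$ & Gaps & $d$ & $v$ & $(a,0.52)$ & $(a,0.8)$ & $(b,0.52)$ & $(b,0.8)$\\
\midrule
7 & $[1.34,1.532]$ & 4,3 & $2/7$ & $1/4$ & 1.65 & 2.19 & 1.29 & 2.38\\
8 & $[1.18,1.34]$ & 4,2,2 & $3/8$ & $8/9$ & 1.44 & 1.88 & 1.34 & 1.96\\
9 & $[1.055,1.18]$ & 4,2,3 & $1/3$ & $2/3$ & 2.05 & 2.20 & 1.72 & 2.08\\
10 & $[0.955,1.055]$ & 4,2,2,2 & $2/5$ & $1$ & 1.72 & 1.99 & 1.55 & 1.90\\
11 & $[0.87,0.955]$ & 4,2,3,2 & $4/11$ & $11/16$ & 2.27 & 2.27 & 2.00 & 2.11\\
12 & $[0.8,0.87]$ & 4,2,2,2,2 & $5/12$ & $24/25$ & 1.96 & 2.10 & 1.78 & 1.98\\
13 & $[0.745,0.8]$ & 4,2,3,2,2 & $5/13$ & $16/25$ & 2.35 & 2.27 & 2.19 & 2.16\\
14 & $[0.69,0.745]$ & 4,2,2,2,2,2 & $3/7$ & $1$ & 2.16 & 2.25 & 2.04 & 2.17\\
\bottomrule
\end{tabular}
\caption{Case 5 for $u_1\in[a,b]$. The last four columns are upper bounds for $\Gamma$.}\label{tab:period}
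\end{table}

Every entry is below $2.394$, so \eqref{eq:test} gives $y\le q(U)$. The five cases cover all lists $(u_j)$, and the proposition follows. \hfill$\Box$

\end{document}
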